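# Gaussian fluctuations for the circular and Jacobi β-ensembles by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Killip's theorem on the joint Gaussian fluctuations of the number of points of the circular and Jacobi β-ensembles in fixed arcs or intervals. The proof starts from the joint density and treats both ensembles at once, for all parameter values. We move the logarithm of the characteristic polynomial from the centre of the unit disc towards the boundary. Integration by parts shows that its characteristic function approximately solves a linear differential equation in the radius. No matrix model, orthogonal polynomials, Selberg integral or prior central limit theorem is used.

## 1. Introduction

Fix $\beta,a,b>0$. The circular ensemble C$\beta$E$_n$ consists of $n$ points $e^{i\phi_j}$ whose angles have density proportional to
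$$\prod_{j<k}|e^{i\phi_j}-e^{i\phi_k}|^\beta\qquad\text{on }(-\pi,\pi)^n .$$
The Jacobi ensemble J$\beta$E$_n$ consists of $n$ points $x_j$ with density proportional to
$$\prod_{j<k}|x_j-x_k|^\beta\prod_j(2-x_j)^{a-1}(2+x_j)^{b-1}\qquad\text{on }(-2,2)^n .$$

**Theorem 1** (Killip [8]). *Let $\Psi_1,\dots,\Psi_J$ be independent standard Gaussian variables. The following limits hold in distribution as $n\to\infty$.*

*(C) Fix $-\pi<\theta_1<\dots<\theta_J<\pi$. Let $N_n(\theta,\theta')$ be the number of points of C$\beta$E$_n$ in the arc from $\theta$ to $\theta'$. Then*
$$\sqrt{\frac{\pi^2\beta}{\log n}}\,\Big(N_n(\theta_k,\theta_l)-n\frac{\theta_l-\theta_k}{2\pi}\Big)_{k<l}\longrightarrow(\Psi_l-\Psi_k)_{k<l}.$$

*(J) Fix distinct $\theta_1,\dots,\theta_J\in(0,\pi)$. Let $N_n(\theta)$ be the number of points of J$\beta$E$_n$ in $[2\cos\theta,2]$. Then*
$$\sqrt{\frac{\pi^2\beta}{\log n}}\,\Big(N_n(\theta_l)-\frac{n\theta_l}{\pi}\Big)_{l}\longrightarrow(\Psi_l)_l .$$

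The arXiv version of [8] prints the centring in (J) as $n\theta_l$. This is a misprint, as the bound $N_n\le n$ shows.

### Previous work

For the classical values of $\beta$, results of this kind go back to Costin and Lebowitz [4], Soshnikov [14] and Wieand [16].

For general $\beta$, the simplest proof of Theorem 1 that I know of is Killip's own. It rests on the two theorems of Killip and Nenciu [9] that represent the ensembles by independent Verblunsky coefficients. It then passes to Prüfer phases, approximates them by martingales, decorrelates different angles by summation by parts, and applies the martingale central limit theorem. The necessary moment estimates are proved separately for each ensemble.

Later work based on the same representation gives finer results:

- joint Gaussian limits for the logarithm of the characteristic polynomial (Ryckman [13]);
- variance bounds on all scales (Najnudel and Virág [12]);
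- a Berry–Esseen theorem for one arc of C$\beta$E (Feng, Tian and Wei [5]);
- Fisher–Hartwig asymptotics for C$\beta$E (Chhaibi, Méliot, Najnudel and Nikeghbali [3]).

A second approach uses integration by parts, or loop equations, following Johansson [7]. Lambert [10] treats smooth mesoscopic statistics of C$\beta$E in this way, using a separate rigidity estimate. Bourgade, Mody and Pain [2] prove the analogue of Theorem 1 for one-cut ensembles on the line with soft edges. Their proof combines a local law for all moments, a Wegner estimate, and Johansson's method under exponentially tilted measures.

### What is new

The contribution of this paper is the proof. Johansson's method fixes a statistic $X$ and differentiates $\mathbb E e^{tX}$ in $t$. We instead differentiate $\mathbb E e^{iX_r}$ in the *smoothing radius* $r$. Then only one scale appears at a time, and a single second-moment bound controls the errors all the way to $r=1-1/n$. That bound follows in a few lines from the same integration by parts.

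Compared with [8], this removes the Killip–Nenciu theorems, the Prüfer phases, the martingale central limit theorem and the separate estimates for the two ensembles. Compared with [2, 10], it needs no tilted measures, rigidity, large deviations, high moments or Wegner estimate. Beyond calculus and elementary inequalities, we use only Cauchy's integral formula and Lévy's continuity theorem. The argument also gives a non-asymptotic bound that is uniform in the angles (Theorem 2).

Several ideas are borrowed. The identity in Step 1 is the standard loop equation [7, 10]. Testing it against the conjugate of its own quadratic term, as in Step 2, comes from [2], as does the idea of comparing boundary values with values just off the spectrum. Integrating by parts along the gradient of the statistic is familiar from Stein's method [11, 15]. Step 3 is a static counterpart of the method of characteristics for Dyson Brownian motion [1, 6].

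## 2. One statement for both ensembles

We view each ensemble as $m$ points $w_j=e^{i\phi_j}$ on the unit circle.

- **Circular case.** Put $m=n$ and $\varepsilon=0$.
- **Jacobi case.** Write $x_j=2\cos\phi_j$ with $\phi_j\in(0,\pi)$, and add the mirror images $\phi_{n+j}=-\phi_j$. Put $m=2n$ and $\varepsilon=1$.

Using the principal logarithm, define
$$L(z)=-\sum_{j=1}^m\log(1-z\bar w_j),\qquad Y(\theta)=\operatorname{Im}L(e^{i\theta}).$$
The function $L$ is holomorphic in the open unit disc, and $Y(\theta)$ is almost surely defined for each $\theta$.

Given real numbers $\theta_1,\dots,\theta_J$ and $t_1,\dots,t_J$, put $T=\sum_l|t_l|$ and $c_\nu=\sum_lt_le^{i\nu\theta_l}$. For $0\le r<1$, let
$$Q(r)=\frac1{2\beta}\sum_{k,l}t_kt_l\log\frac{|1-r^2e^{i(\theta_k+\theta_l)}|^{\varepsilon}}{|1-r^2e^{i(\theta_k-\theta_l)}|}
=\frac1{2\beta}\sum_{\nu\ge1}\frac{r^{2\nu}}{\nu}\big(|c_\nu|^2-\varepsilon\operatorname{Re}(c_\nu^2)\big).\tag{1}$$
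The series shows that $Q$ is nondecreasing and $Q(0)=0$.

Throughout, $C$ denotes constants that depend only on $\beta,a,b$.

**Theorem 2.** *In both ensembles, for all $n,J\ge1$ and all real $\theta_l,t_l$,*
$$\Big|\,\mathbb E\exp\Big(i\sum_lt_lY(\theta_l)\Big)-e^{-Q(1-1/n)}\Big|\le CT .$$

**Proof of Theorem 1 from Theorem 2.** For the angles in Theorem 1, $e^{i(\theta_k-\theta_l)}\ne1$ when $k\ne l$. In case (J), also $e^{i(\theta_k+\theta_l)}\ne1$ for all $k,l$. Take $t_l=s_l\sqrt{\beta/\log n}$ with $s_l$ fixed. Then $T\to0$, and (1) gives $Q(1-1/n)\to\frac12\sum s_l^2$. By Lévy's continuity theorem,
$$\sqrt{\beta/\log n}\,\big(Y(\theta_l)\big)_l\longrightarrow(\Psi_l)_l .$$

For $0<\psi<2\pi$ we have $-\operatorname{Im}\log(1-e^{i\psi})=(\pi-\psi)/2$. So $Y$ has slope $-m/2$ and jumps by $\pi$ at each $\phi_j$. In the Jacobi case $Y(0)=0$ by symmetry. Hence, almost surely,
$$N_n(\theta_k,\theta_l)-n\frac{\theta_l-\theta_k}{2\pi}=\frac{Y(\theta_l)-Y(\theta_k)}\pi\quad\text{in (C)},\qquad
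N_n(\theta_l)-\frac{n\theta_l}\pi=\frac{Y(\theta_l)}\pi\quad\text{in (J)}.$$
This proves both statements. ∎

## 3. Proof of Theorem 2

Write $\langle f\rangle=\sum_{j=1}^mf(\phi_j)$. For $|z|<1$, put
$$g_z(\phi)=\frac z{e^{i\phi}-z},\qquad u(z)=\langle g_z\rangle=zL'(z).$$
A prime on $g_z$ denotes $d/d\phi$, and a prime on $u$ or $L$ denotes $d/dz$.

### Step 1. Integration by parts

Let $p$ be the density of $(\phi_1,\dots,\phi_n)$, and write $\partial_j=\partial/\partial\phi_j$. In the Jacobi case,
$$p\ \propto\prod_{j<k\le n}\Big|\sin\frac{\phi_j-\phi_k}2\,\sin\frac{\phi_j+\phi_k}2\Big|^\beta\ \prod_{j\le n}\sin^{2a-1}\frac{\phi_j}2\,\cos^{2b-1}\frac{\phi_j}2 .$$
In both cases $\partial_j\log p=H_j$ for $j\le n$, where for $j\le m$ we define
$$H_j=\frac\beta2\sum_{k\le m,\ k\ne j}\cot\frac{\phi_j-\phi_k}2+A\cot\frac{\phi_j}2+B\cot\frac{\phi_j-\pi}2 .$$
In the circular case $A=B=0$. In the Jacobi case, the identity $2\cot\phi=\cot\frac\phi2+\cot\frac{\phi-\pi}2$ gives $A=a-\frac12-\frac\beta4$ and $B=b-\frac12-\frac\beta4$, and we have $H_{n+j}=-H_j$.

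For a smooth, complex-valued, $2\pi$-periodic function $g$, define
$$\tilde g(\phi)=g(\phi)-\varepsilon g(-\phi),\qquad\partial_g=\sum_{j\le n}\tilde g(\phi_j)\,\partial_j,$$
$$D(g)=\sum_{j\le n}\big(\tilde g'(\phi_j)+\tilde g(\phi_j)H_j\big)=\sum_{j\le m}\big(g'(\phi_j)+g(\phi_j)H_j\big).$$
Note that $\partial_g\langle f\rangle=\langle\tilde gf'\rangle$. For smooth periodic $F(\phi_1,\dots,\phi_n)$, the identity $\sum_{j\le n}\int\partial_j\big(\tilde g(\phi_j)Fp\big)=0$ reads
$$\mathbb E[D(g)F]=-\mathbb E[\partial_gF].\tag{2}$$

This is valid for all $\beta,a,b>0$. Each pair factor of $p$ is bounded and absolutely continuous in $\phi_j$, with total variation bounded uniformly in the other angles. In the Jacobi case $\tilde g(0)=\tilde g(\pi)=0$, so $\tilde g(\phi)\sin^{2a-1}\frac\phi2\cos^{2b-1}\frac\phi2$ is a smooth multiple of $\phi^{2a}(\pi-\phi)^{2b}$. It is therefore absolutely continuous and vanishes at both endpoints. Thus in both cases the derivatives are integrable and there are no boundary terms.

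We now compute $D(g_z)$. Direct calculation, using $\cot\frac{\phi-\psi}2=i\frac{e^{i\phi}+e^{i\psi}}{e^{i\phi}-e^{i\psi}}$, gives $ig_z'=g_z+g_z^2=z\,\partial g_z/\partial z$ and
$$i\big(g_z(\phi)-g_z(\psi)\big)\cot\frac{\phi-\psi}2=g_z(\phi)+g_z(\psi)+2g_z(\phi)g_z(\psi).\tag{3}$$
Hence $i\langle g_z'\rangle=zu'$. Symmetrizing in $j,k$ and using (3),
$$i\sum_{j\ne k}g_z(\phi_j)\cot\frac{\phi_j-\phi_k}2=mu+u^2-zu' .$$
In the Jacobi case, $\sum_{j\le m}\cot\frac{\phi_j-\psi}2=0$ for $\psi\in\{0,\pi\}$. For these $\psi$, (3) gives
$$i\sum_{j\le m}g_z(\phi_j)\cot\frac{\phi_j-\psi}2=u+g_z(\psi)(m+2u).$$
Adding the terms, and writing $\omega(z)=\frac{Az}{1-z}-\frac{Bz}{1+z}$, we obtain
$$iD(g_z)=\frac\beta2\,u(m+u)+\Big(1-\frac\beta2\Big)zu'+(A+B)u+(m+2u)\,\omega .\tag{4}$$
The last two terms vanish in the circular case.

### Step 2. A second-moment bound

We claim that, for $|z|=r<1$,
$$\big(\mathbb E|L'(z)|^2\big)^{1/2}\le\frac C{1-r},\qquad\mathbb E|L''(z)|\le\frac C{(1-r)^2}.\tag{5}$$

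By continuity we may assume $r>0$. Put $\kappa=r/(1-r)$ and $M=m+|u|$. The function $1+2\operatorname{Re}g_z$ is the Poisson kernel, so
$$m+2\operatorname{Re}u=\sum_{j\le m}\frac{1-r^2}{|w_j-z|^2}>0 .\tag{6}$$
It follows that $|m+u|\ge\max(m/2,|u|)\ge M/3$. It also follows that
$$|zu'|\le\langle|g_z'|\rangle=\sum_{j\le m}\frac r{|w_j-z|^2}\le2\kappa M .$$
Since $|g_z|\le\kappa$, $|u|\le\kappa m$ and $|\omega|\le C\kappa$, formula (4) gives
$$\Big|iD(g_z)-\frac\beta2u(m+u)\Big|\le C\kappa M .$$

Apply (2) with $g=g_z$ and $F=\overline{u(m+u)}$. We have $|u|M/3\le|F|\le|u|M$, and
$$|\partial_{g_z}F|=|m+2u|\,\big|\langle\tilde g_z\overline{g_z'}\rangle\big|\le8\kappa^2M^2 .$$
Therefore
$$\mathbb E\big[|u|^2M^2\big]\le C\,\mathbb E\big[(\kappa|u|+\kappa^2)M^2\big].$$
Using $C\kappa|u|\le\frac12|u|^2+\frac12C^2\kappa^2$, we get $\mathbb E[|u|^2M^2]\le C\kappa^2\,\mathbb E[M^2]$.

Both $|u|^2$ and $M^2$ are increasing functions of the bounded variable $|u|$, so their covariance is nonnegative. That is, $\mathbb E[|u|^2]\,\mathbb E[M^2]\le\mathbb E[|u|^2M^2]$. Hence $\mathbb E|u|^2\le C\kappa^2$, which is the first bound in (5).

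The second bound follows from the first by Cauchy's formula on the circle of radius $(1-r)/2$ about $z$.

### Step 3. A differential equation in the radius

We may assume $T\le1$, since the left side in Theorem 2 is at most $2$. For $0\le r<1$, put $z_l=re^{i\theta_l}$ and
$$X_r=\sum_lt_l\operatorname{Im}L(z_l),\qquad\chi(r)=\mathbb Ee^{iX_r},\qquad G=\sum_lt_l\operatorname{Re}g_{z_l}.$$
Since $\frac d{d\phi}\log(1-ze^{-i\phi})=ig_z(\phi)$, we have $X_r=\langle f\rangle$ with $f'=-G$. So (2), with $g=G$ and $F=e^{iX_r}$, gives
$$\mathbb E\big[D(G)\,e^{iX_r}\big]=i\,\mathbb E\big[\langle\tilde GG\rangle\,e^{iX_r}\big].\tag{7}$$
We evaluate both sides. Put $\delta=r/(1-r)^2$, and write $O_1(x)$ for a random variable $U$ with $\mathbb E|U|\le Cx$.

*The left side.* Let $|z|=r$. By (5), each of $u$, $u^2$, $\omega u$ and $zu'=u+z^2L''$ is $O_1(\delta)$. So (4) becomes
$$iD(g_z)=\frac{\beta m}2u+m\omega+O_1(\delta).$$
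The operator $D$ has real coefficients, so $D(\operatorname{Re}g)=\operatorname{Im}(iD(g))$. Also $r\,dX_r/dr=\sum_lt_l\operatorname{Im}u(z_l)$. Hence
$$D(G)=\frac{\beta mr}2\,\frac{dX_r}{dr}+m\sum_lt_l\operatorname{Im}\omega(z_l)+O_1(T\delta).\tag{8}$$

*The right side.* Let $|z|=|\zeta|=r$. The following two identities hold term by term:
$$\langle g_z\overline{g_\zeta}\rangle=\frac{z\bar\zeta}{1-z\bar\zeta}\big(m+u(z)+\overline{u(\zeta)}\big),\qquad
\langle g_zg_\zeta\rangle=z\zeta\int_0^1L''\big(sz+(1-s)\zeta\big)\,ds .$$
The segment from $\zeta$ to $z$ lies in the closed disc of radius $r$, so (5) gives
$$\langle\operatorname{Re}g_z\operatorname{Re}g_\zeta\rangle=\frac12\operatorname{Re}\langle g_z\overline{g_\zeta}+g_zg_\zeta\rangle=\frac m2\operatorname{Re}\frac{z\bar\zeta}{1-z\bar\zeta}+O_1(\delta).$$
Since $\operatorname{Re}g_z(-\phi)=\operatorname{Re}g_{\bar z}(\phi)$, we have $\tilde G=\sum_lt_l\operatorname{Re}(g_{z_l}-\varepsilon g_{\bar z_l})$. Therefore, by (1),
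$$\begin{aligned}\langle\tilde GG\rangle&=\frac m2\sum_{k,l}t_kt_l\operatorname{Re}\Big(\frac{z_k\bar z_l}{1-z_k\bar z_l}-\varepsilon\frac{z_kz_l}{1-z_kz_l}\Big)+O_1(T^2\delta)\\&=\frac{\beta mr}2\,Q'(r)+O_1(T^2\delta).\end{aligned}\tag{9}$$

*The equation.* Insert (8) and (9) into (7), and multiply by $2i/(\beta mr)$. Since $|e^{iX_r}|=1$, we obtain, for $0<r<1$,
$$|\chi'(r)+Q'(r)\chi(r)|\le\frac{CT}{n(1-r)^2}+\frac2\beta\sum_l|t_l|\,\frac{|\operatorname{Im}\omega(z_l)|}r .\tag{10}$$

Let $\rho=1-1/n$. The first term on the right has integral at most $CT$ over $(0,\rho)$. So does the second, because
$$\int_0^1\Big|\operatorname{Im}\frac{e^{i\theta}}{1\pm re^{i\theta}}\Big|\,dr=\int_0^1\frac{|\sin\theta|\,dr}{(r\pm\cos\theta)^2+\sin^2\theta}\le\pi .$$
Since $\chi(0)=1$, $Q(0)=0$ and $Q$ is nondecreasing, it follows that
$$\big|\chi(\rho)-e^{-Q(\rho)}\big|=\Big|\int_0^\rho e^{Q(r)-Q(\rho)}\big(\chi'(r)+Q'(r)\chi(r)\big)\,dr\Big|\le CT.\tag{11}$$

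### Step 4. From radius $1-1/n$ to the circle

Fix $\theta$. Put $\xi=e^{i\theta}$, $z=\rho\xi$ and $q_j=(\xi-z)/(w_j-z)$. Then $|q_j|\le1$ and
$$1-q_j=\frac{1-\xi\bar w_j}{1-z\bar w_j}.$$
Almost surely, the numerator and the denominator both have positive real part. Hence
$$Y(\theta)-\operatorname{Im}L(z)=-\sum_{j\le m}\operatorname{Im}\log(1-q_j).$$

For $|q|\le1$ with $q\ne1$, we have $|\operatorname{Im}\log(1-q)+\operatorname{Im}q|\le C|q|^2$. This is Taylor's formula when $|q|\le\frac12$, and otherwise it holds because the left side is at most $\frac\pi2+1$. Moreover, using (6) for the second sum,
$$\Big|\sum_jq_j\Big|=\frac{|L'(z)|}n,\qquad\sum_j|q_j|^2=\frac{m+2\operatorname{Re}u(z)}{n^2(1-\rho^2)}\le2+\frac{2|L'(z)|}n .$$
By (5), $\mathbb E|L'(z)|\le Cn$. Thus $\mathbb E|Y(\theta)-\operatorname{Im}L(\rho e^{i\theta})|\le C$, and so
$$\Big|\,\mathbb E\exp\Big(i\sum_lt_lY(\theta_l)\Big)-\chi(\rho)\Big|\le CT .$$
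Together with (11), this proves Theorem 2. ∎

**Remark.** The constant in Theorem 2 does not depend on the angles, so they may vary with $n$. For example, in the Jacobi case with $J=1$ and $\theta\in(0,\pi)$, formula (1) gives
$$Q(1-1/n)=\frac{t^2}{2\beta}\big(\log(1+n\sin\theta)+O(1)\big).$$
Hence $\sqrt{\pi^2\beta/\log(n\sin\theta_n)}\,\big(N_n(\theta_n)-n\theta_n/\pi\big)$ converges to a standard Gaussian whenever $n\sin\theta_n\to\infty$. This includes all mesoscopic distances from the hard edges.

## References

1. P. Bourgade and H. Falconet, *Liouville quantum gravity from random matrix dynamics*, arXiv:2206.03029.
2. P. Bourgade, K. Mody and M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022); arXiv:2103.06841.
3. R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.
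4. O. Costin and J. L. Lebowitz, *Gaussian fluctuation in random matrices*, Phys. Rev. Lett. 75 (1995), 69–72.
5. R. Feng, G. Tian and D. Wei, *The Berry–Esseen theorem for circular β-ensemble*, arXiv:1905.09448.
6. J. Huang and B. Landon, *Local law and mesoscopic fluctuations of Dyson Brownian motion for general β and potential*, arXiv:1612.06306.
7. K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998), 151–204.
8. R. Killip, *Gaussian fluctuations for β ensembles*, Int. Math. Res. Not. (2008); arXiv:math/0703140.
9. R. Killip and I. Nenciu, *Matrix models for circular ensembles*, Int. Math. Res. Not. (2004), 2665–2701.
10. G. Lambert, *Mesoscopic central limit theorem for the circular β-ensembles and applications*, Electron. J. Probab. 26 (2021); arXiv:1902.06611.
11. G. Lambert, M. Ledoux and C. Webb, *Quantitative normal approximation of linear statistics of β-ensembles*, Ann. Probab. 47 (2019), 2619–2685.
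12. J. Najnudel and B. Virág, *Uniform point variance bounds in classical beta ensembles*, Random Matrices Theory Appl. 10 (2021), no. 4.
13. E. Ryckman, *Linear statistics of point processes via orthogonal polynomials*, arXiv:0805.3516.
14. A. Soshnikov, *Gaussian fluctuation for the number of particles in Airy, Bessel, sine, and other determinantal random point fields*, J. Stat. Phys. 100 (2000), 491–522.
15. C. Webb, *Linear statistics of the circular β-ensemble, Stein's method, and circular Dyson Brownian motion*, Electron. J. Probab. 21 (2016), no. 25.
16. K. Wieand, *Eigenvalue distributions of random unitary matrices*, Probab. Theory Related Fields 123 (2002), 202–224.
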